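\documentclass[a4paper,11pt]{article}
\title{On the surjectivity of injective cellular automata over singular real algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{lem}[de]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}

\newcommand{\AS}{\mathcal{AS}}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\maketitle

\begin{abstract}
We prove the real counterpart of Gromov's theorem on endomorphisms of symbolic varieties: a uniformly injective cellular automaton over a real algebraic set, with regular local rule, is bijective. The set may be singular, reducible and non-compact. The group only has to satisfy the same statement for finite alphabets, a condition which is also necessary. The proof uses the virtual Poincar\'e polynomial as a measure on the space of configurations.
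\end{abstract}
\footnote{Keywords: cellular automata, surjunctive groups, real algebraic sets, arc-symmetric sets, virtual Poincar\'e polynomial.\\
{\it 2020 Mathematics Subject Classification:} 14P10, 14P20, 14P25, 37B15.}

\section{Introduction}

An injective endomorphism of a complex algebraic variety is surjective. J.~Ax proved this by a reduction to finite fields (\cite{Ax}). Such a reduction is not available for real points, and the real statement was obtained in stages, by topological methods: for $\mathbb R^n$ by A.~Bia\l ynicki-Birula and M.~Rosenlicht (\cite{BBR}), for nonsingular algebraic sets by A.~Borel (\cite{Bor}), and thirty years later for all real algebraic sets by K.~Kurdyka (\cite{Kur99}). A.~Parusi\'nski gave another proof in \cite{Par}.

In \cite{Gro}, M.~Gromov extended the theorem of Ax to infinite products $A^G$, where $A$ is a variety over an uncountable algebraically closed field and $G$ is a sofic group. The endomorphisms are then cellular automata, that is, equivariant maps given by a regular local rule. Over such a field, an injective automaton is \emph{uniformly injective}: each coordinate of a configuration is determined by a fixed finite set of coordinates of its image. This is the form of injectivity from which surjectivity is derived.

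The theory was developed further by T.~Ceccherini-Silberstein, M.~Coornaert and X.~K.~Phung (\cite{CC11}, \cite{CCP}). A group is called \emph{surjunctive} if every injective cellular automaton with a finite alphabet over it is surjective, and Phung obtained algebraic statements over such groups by reduction to finite fields (\cite{Phu}). Sofic groups are surjunctive (\cite{Gro}, \cite{Wei}), while a non-surjunctive group is constructed in the recent preprint \cite{OAI}.

We are interested in the real form of Gromov's theorem. If $G$ is residually finite, one can apply Kurdyka's theorem to periodic configurations, following the argument of \cite{CC11}. When $G$ has no exact finite models, we know of no published result, even for amenable groups. There are three difficulties. The local inverse of the automaton is only semialgebraic, and a priori discontinuous. The set of missing patterns may have any codimension, so that a dimension count does not detect it. Finally, the induction on an invariant singular locus used in \cite{Par} does not reach the configurations which are singular at some sites and regular at the others.

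We prove that, over any surjunctive group and any real algebraic set, a uniformly injective cellular automaton with regular local rule is bijective (theorem \ref{main}). Equivalently, over an $\aleph_1$-saturated real closed field, every injective algebraic cellular automaton is bijective (theorem \ref{final}). Since the uncountable algebraically closed fields are exactly the $\aleph_1$-saturated ones, this is the direct analog of Gromov's statement, and the class of groups is the largest possible. We do not decide whether uniformity can be dropped over the field $\mathbb R$ itself, a question raised for $G=\mathbb Z$ in \cite{CC11}.

Section \ref{prelim} recalls the properties of arc-symmetric sets that we need and states the result. In section \ref{measure}, we normalize the virtual Poincar\'e polynomial into a measure on $A^G$ with values in $\mathbb Q[[t]]$, and we show that the automaton preserves it modulo $t^c$, where $c$ is the codimension of the missing patterns. It then remains to exclude each finite value of $c$. For an irreducible alphabet, the singular locus is dealt with in section \ref{singular} by means of the measure, and the regular part in section \ref{regular} by means of its cohomology algebra. Section \ref{reducible} treats reducible alphabets, using two conservation laws.

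\section{Arc-symmetric sets and cellular automata}\label{prelim}

\subsection{Arc-symmetric sets}

An \emph{$\AS$-set} is a Boolean combination of semialgebraic arc-symmetric subsets of a real projective space. An \emph{$\AS$-map} is a map whose graph is an $\AS$-set. By a \emph{variety} we mean the difference of two semialgebraic arc-symmetric subsets of a projective space. Real algebraic sets are varieties, and regular maps are continuous $\AS$-maps.

The $\AS$-subsets of a variety which are closed in the Euclidean sense are the closed sets of a topology. The words \emph{closed, open, closure, irreducible} and \emph{component} will refer to this topology. The words \emph{neighborhood, continuous} and \emph{connected} will refer to the Euclidean one. Homology and cohomology have coefficients in $\F$. We use the following known facts.

\begin{enumerate}
\item[(A1)] (\cite{Kur88}, \cite{Par}, \cite{KP}) The topology is Noetherian, and a semialgebraic set has the same dimension as its closure. The $\AS$-sets are stable under preimages by $\AS$-maps and under images by injective $\AS$-maps. A product of irreducible varieties is irreducible. In an irreducible variety, an $\AS$-subset of full dimension has a complement of smaller dimension.

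\item[(A2)] (\cite{Kur88}, \cite{KP}) For each irreducible variety $A\subset\mathbb P^n(\mathbb R)$, there are a connected compact Nash manifold $E$ and a Nash map $E\to\mathbb P^n(\mathbb R)$ which restricts to an isomorphism between nonempty open subsets of $E$ and $A$.

\item[(A3)] (\cite{MP03}, \cite{Fic}, \cite{MP11}) The virtual Poincar\'e polynomial $\beta(T)\in\mathbb Z[u]$ of an $\AS$-set $T$ is additive, multiplicative and invariant under bijective $\AS$-maps. Its degree is $\dim T$, and its leading coefficient is the number of components of maximal dimension of the closure of $T$.

\item[(A4)] (\cite{Par}; \cite{MP11}, section 3) A variety has a fundamental cycle in Borel--Moore homology. Call \emph{$\AS$-cycle} a sum of fundamental cycles of closed subsets. Proper continuous $\AS$-maps push $\AS$-cycles forward to $\AS$-cycles. Every homology class of a compact Nash manifold contains an $\AS$-cycle.

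\item[(A5)] (\cite{MP11}, section 3) On a variety of dimension $n$, consider semialgebraic functions $s$ with values in $\F$, up to modification on sets of smaller dimension. Call $s$ \emph{admissible} if $2s$ is congruent modulo $4$ to a Nash constructible function. Nash constructible functions are stable under pullback by $\AS$-maps. If $s$ is admissible, the boundary $\partial s$ of the chain $\{s=1\}$ is an $\AS$-cycle. On a connected compact Nash manifold, $\partial$ identifies the admissible functions modulo constants with the null-homologous $\AS$-cycles of dimension $n-1$.
\end{enumerate}

The last assertions of (A4) and (A5) express that the Nash constructible filtration of a compact Nash manifold is quasi-isomorphic to the canonical one.

If $N$ is a locally compact semialgebraic $\F$-homology manifold of dimension $n$, and $Z\subset N$ is semialgebraic and Euclidean closed, Poincar\'e duality gives
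\begin{equation}\label{dual}
H^j(N,N\setminus Z)\cong H^{BM}_{n-j}(Z).
\end{equation}
It implies the following invariance of domain (compare \cite{Par}, section 1).

\begin{lem}\label{domain}
Let $V$ be locally compact and semialgebraic, and let $f:V\to N$ be injective, continuous and semialgebraic. If $x$ lies in the support of an $n$-cycle of a neighborhood of $x$, then $f$ is a homeomorphism between neighborhoods of $x$ and $f(x)$.
\end{lem}

\begin{proof}
Take a small compact neighborhood $C$ of $x$, and a connected Euclidean open neighborhood $O$ of $f(x)$ which misses the image of the frontier of $C$. The set $f(C)\cap O$ is Euclidean closed in $O$ and carries a nonzero $n$-cycle. By (\ref{dual}) with $j=0$, it equals $O$.
\end{proof}

\subsection{Statement of the result}

Let $G$ be a group and $A$ a set. The group acts on $X:=A^G$ by left translations. A \emph{cellular automaton} is a map $\tau:X\to X$ of the form
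$$\tau x(g)=\mu\big((x(gk))_{k\in K}\big),$$
where $K\subset G$ is finite and $\mu:A^K\to A$ is the \emph{local rule}. It is \emph{uniformly injective} if the restriction of $\tau x$ to some fixed finite subset of $G$ determines $x(1)$.

\begin{theo}\label{main}
Let $G$ be a surjunctive group and $A$ a variety. Let $\tau:A^G\to A^G$ be a uniformly injective cellular automaton whose local rule is a continuous $\AS$-map. Then $\tau$ is bijective, and its inverse is a cellular automaton.
\end{theo}

We keep these hypotheses until paragraph \ref{concl}. The case of a finite set $A$ is the definition of surjunctivity, so we assume that $d:=\dim A\geq1$. We enlarge $K$ so that $1\in K=K^{-1}$ and
$$x(1)=\nu(\tau x|_K)$$
for a semialgebraic map $\nu$ defined on $\tau(X)|_K$. The automaton acts independently on the cosets of the subgroup generated by $K$, and subgroups of surjunctive groups are surjunctive (\cite{CC10}). We may therefore assume that $G$ is countable.

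\begin{rem}\label{stable}
An endomorphism of a free $\F[G]$-module of finite rank which is surjective, or split injective, is bijective. Indeed, a square matrix over $\F[G]$ with a left inverse defines an injective automaton over a finite alphabet. This automaton is bijective, so the inverse is two-sided. This observation is classical.
\end{rem}

\section{The virtual Poincar\'e measure of cylinders}\label{measure}

A \emph{cylinder} is a set $T=T_0\times A^{G\setminus\Lambda}$, where the \emph{window} $\Lambda$ is finite and $T_0\subset A^\Lambda$ is semialgebraic. We put $\codim T:=d|\Lambda|-\dim T_0$. We say that $T$ is closed, or is an $\AS$-cylinder, if $T_0$ is closed or is an $\AS$-set. For an $\AS$-cylinder, we define
$$m(T):=\frac{\beta(T_0)}{\beta(A)^{|\Lambda|}}\in\mathbb Q[[t]],\qquad t:=u^{-1}.$$
This is a finitely additive invariant measure, for which cylinders with disjoint windows are independent. If $T\neq\emptyset$, the series $m(T)$ has order $\codim T$ and a positive initial coefficient.

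Consider the cylinder of \emph{forbidden patterns} and its codimension:
$$F:=\{y\in X\mid y|_{K^2}\notin\tau(X)|_{K^2}\},\qquad c:=\codim F.$$
A configuration $y$ belongs to $\tau(X)$ if and only if it avoids all translates of $F$. Indeed, if it avoids them, applying $\nu$ at each site gives a configuration $x$. If $\tau x'=y$ on $gK^2$, then $x=x'$ on $gK$, so that $\tau x(g)=y(g)$. Theorem \ref{main} thus amounts to $F=\emptyset$, the inverse being then given by the rule $\nu$.

\subsection{The exchange formula}

For a finite set $\Omega\subset G$ and $x\in X$, put $\Omega^\circ:=\{g\mid gK\subset\Omega\}$ and
$$V_\Omega(x):=\{x'\in X\mid \tau x'=\tau x\text{ outside }\Omega\}.$$
The elements of $V_\Omega(x)$ agree with $x$ outside $\Omega K$. We regard it as a closed subset of $A^{\Omega K}$, which $\tau$ maps injectively into $A^\Omega$. Its equations do not involve the coordinates in $\Omega^\circ$, so that
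\begin{equation}\label{product}
V_\Omega(x)=A^{\Omega^\circ}\times W_\Omega(x),\qquad W_\Omega(x)\subset A^{\Omega K\setminus\Omega^\circ}.
\end{equation}

For $y\in X$ and $p\in A^\Omega$, let $y[p]$ be the configuration equal to $p$ on $\Omega$ and to $y$ elsewhere. Put
$$D_\Omega:=\{(x,p)\in X\times A^\Omega\mid(\tau x)[p]\in\tau(X)\}.$$
We extend the measure and the codimension to cylinders of $X\times A^\Omega$ in the obvious way.

\begin{prop}\label{exchange}
The set $D_\Omega$ is an $\AS$-cylinder. If $T$ is a cylinder with window $\Lambda$, and $\Omega\supset\Lambda K^2$, then
$$\codim\tau^{-1}T+\codim D_\Omega=\codim\big(D_\Omega\cap\{p\in T\}\big).$$
If moreover $T$ is an $\AS$-cylinder, then
$$m(\tau^{-1}T)\,m(D_\Omega)=m\big(D_\Omega\cap\{p\in T\}\big).$$
\end{prop}

\begin{proof}
A pair $(x,x')$ with $x'\in V_\Omega(x)$ is given by $x$ and $x'|_{\Omega K}$, subject to finitely many $\AS$ conditions. The injective map $(x,x')\mapsto(x,\tau x'|_\Omega)$ identifies the set of these pairs with $D_\Omega$, which is therefore an $\AS$-cylinder.

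Exchanging $x$ and $x'$ is an $\AS$-involution of $D_\Omega$ involving finitely many coordinates. It maps $D_\Omega\cap\{\tau x\in T\}$ onto $D_\Omega\cap\{p\in T\}$. Finally, $\tau^{-1}T$ has a window contained in $\Omega^\circ$, whereas $D_\Omega$ does not depend on $x|_{\Omega^\circ}$.
\end{proof}

\begin{rem}\label{balanced}
The condition $D_\Omega=X\times A^\Omega$ for all $\Omega$ is the post-surjectivity studied in \cite{CKT}. For a bijective automaton over a finite alphabet, the above proof gives the known fact that the uniform Bernoulli measure is preserved.
\end{rem}

\subsection{Generic configurations}

A property holds for \emph{generic} configurations if it holds outside a countable union of cylinders of positive codimension. Let $\lambda$ be a probability measure on $A$ equivalent to the $d$-dimensional Hausdorff measure. A cylinder is negligible for $\lambda^G$ if and only if its codimension is positive.

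The next proof uses Kaplansky's argument for direct finiteness in characteristic zero (\cite{Kap}).

\begin{prop}\label{generic}
The preimage under $\tau$ of a cylinder of positive codimension has positive codimension. In particular, $\tau$ maps generic configurations to generic configurations.
\end{prop}

\begin{proof}
Stratify $A$ into Nash manifolds, and embed the tangent spaces of the strata linearly into $\mathbb R^d$, in a Borel way. Near a generic point of $A^K$, the rule $\mu$ is a Nash map from a manifold of dimension $d|K|$ into one stratum. The derivative of $\tau$ at a generic $x$ is thus an operator $J_x$ of finite range on $(\mathbb R^d)^G$, which depends on $x$ in a Borel and equivariant way.

Near a generic point, the map $x\mapsto\tau x|_K$ has constant rank, and $x(1)$ is constant on its fibers. Hence $v(1)$ is a linear function of $(J_xv)|_K$. Choosing this function in a Borel way, we obtain a second family $L_x$ of the same kind, with $L_xJ_x=\mathrm{id}$.

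Such families, up to negligible sets, form the ring of $d\times d$ matrices over the algebraic crossed product $L^0(X,\lambda^G)\rtimes G$. This ring embeds into the algebra of operators affiliated with the finite von Neumann algebra $M_d(L^\infty(X,\lambda^G)\rtimes G)$, in which one-sided inverses are two-sided (\cite{Luc}, chapter 8). Therefore $J_xL_x=\mathrm{id}$ almost everywhere. For every finite $\Lambda$, the map $x\mapsto\tau x|_\Lambda$ then has rank $d|\Lambda|$ almost everywhere, and the result follows.
\end{proof}

\begin{cor}\label{interface}
Let $x$ be generic and $\Omega$ finite. Then $\tau:V_\Omega(x)\to A^\Omega$ is a homeomorphism between neighborhoods of $x$ and $\tau x|_\Omega$, which are manifolds of dimension $d|\Omega|$. Near the point given by $x$, the set $W_\Omega(x)$ is a homology manifold of dimension $d|\Omega\setminus\Omega^\circ|$. Moreover, $\codim D_\Omega=0$.
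\end{cor}

\begin{proof}
The configuration $\tau x$ is generic. Its coordinates lie in strata of dimension $d$, it avoids the Euclidean frontiers of the translates of $F$, and $\nu$ is continuous near each of its patterns. For $p$ near $\tau x|_\Omega$, the configuration $(\tau x)[p]$ therefore has a preimage, which depends continuously on $p$. This proves the first and the last assertions. The second one follows from (\ref{product}) and the K\"unneth formula for local homology.
\end{proof}

Let $A_i$, $i\in B$, be the components of $A$ of dimension $d$. For $b\in B^G$, put $X_b:=\prod_gA_{b(g)}$. Each $X_b$ contains generic configurations. The image under $\mu$ of a product of sets $A_i$ is irreducible, and it has dimension $d$ by proposition \ref{generic}. It thus lies in a unique $A_i$. This defines an automaton $\bar\tau$ on $B^G$ such that $\tau(X_b)\subset X_{\bar\tau b}$.

\begin{prop}\label{positive}
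The automaton $\bar\tau$ is bijective, and $c\geq1$.
\end{prop}

\begin{proof}
Put $b'=\bar\tau b$ and take $x\in X_b$ generic. By corollary \ref{interface}, the image of $V_\Omega(x)\cap X_b$ is an $\AS$-subset of full dimension of the irreducible variety $\prod_{g\in\Omega}A_{b'(g)}$. Its complement has smaller dimension. Consequently, a generic $y\in X_{b'}$ agrees on each finite set with an element of $\tau(X_b)$.

Suppose that $\bar\tau\tilde b=b'$ as well, and apply this to $y=\tau\tilde x$, with $\tilde x\in X_{\tilde b}$ generic. Uniform injectivity gives $\tilde x\in X_b$, whence $\tilde b=b$. Thus $\bar\tau$ is injective, and it is bijective because $G$ is surjunctive. The first paragraph now applies to every $b'$ and shows that $F$ has positive codimension.
\end{proof}

\subsection{The measure of a preimage}

\begin{prop}\label{preimage}
Suppose that $F\neq\emptyset$, and let $T$ be a cylinder.
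\begin{enumerate}
\item We have $\codim\tau^{-1}T\geq\codim T$, with equality if $\codim T<c$.
\item The complement of $D_\Omega$ has codimension at least $c$.
\item If $T$ is an $\AS$-cylinder and $\Omega$ is large enough, then
$$m(\tau^{-1}T)=m(T)-m\big(\{p\in T\}\setminus D_\Omega\big)+O(t^{c+\codim T}).$$
\end{enumerate}
\end{prop}

\begin{proof}
The inequality in the first point follows from proposition \ref{exchange}, since $\codim D_\Omega=0$. The complement of $D_\Omega$ is a finite union of preimages of translates of $F$ under the map $(x,p)\mapsto(\tau x)[p]$. Applying the inequality to the slices with $p$ fixed, and computing dimensions fiberwise, we get the second point. The remaining assertions follow from proposition \ref{exchange}, because $m(D_\Omega)=1+O(t^c)$.
\end{proof}

When $F\neq\emptyset$ and $T$ is an $\AS$-cylinder of positive codimension, we can therefore write
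\begin{equation}\label{defect}
m(\tau^{-1}T)=m(T)-\delta(T)\,t^c+O(t^{c+1}).
\end{equation}
The \emph{defect} $\delta$ is additive, invariant and nonnegative. It satisfies $\delta(T)>0$ whenever $T\cap F$ has codimension $c$, since $\{p\in F\}$ is disjoint from $D_\Omega$.

\section{The singular locus of an irreducible alphabet}\label{singular}

In this section and the next one, we assume that $A$ is irreducible and that $F\neq\emptyset$. Our aim is a contradiction. Let $\mathcal I_k$ be the set of irreducible closed cylinders of codimension $k$. The measure of each of them is $t^k+O(t^{k+1})$.

\begin{lem}\label{push}
Let $1\leq k\leq c$.
\begin{enumerate}
\item For $P\in\mathcal I_k$, the set $\tau^{-1}P$ has at most one component of codimension $k$, and exactly one if $k<c$. If $Q$ is such a component and $T\subset P$ is a cylinder of codimension $k$, then $Q\cap\tau^{-1}T$ has codimension $k$.
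\item Each $Q\in\mathcal I_k$ is mapped into a unique $\tau_*Q\in\mathcal I_k$. If $\Lambda$ is a window of $Q$, then $\tau_*Q$ is a component of the closure of $T_Q:=\{y\mid y|_{\Lambda K}\in\tau(Q)|_{\Lambda K}\}$.
\end{enumerate}
In particular, $\tau_*:\mathcal I_k\to\mathcal I_k$ is equivariant and injective, and it is bijective if $k<c$.
\end{lem}

\begin{proof}
The number of components of codimension $k$ of $\tau^{-1}P$ is the coefficient of $t^k$ in its measure. By proposition \ref{preimage}, it is at most $1$, with equality exactly when $\{p\in P\}\setminus D_\Omega$ has codimension greater than $k$. In that case $D_\Omega\cap\{p\in T\}$ has codimension $k$, and so has $\tau^{-1}T$ by proposition \ref{exchange}. This proves the first point.

Uniform injectivity gives $\tau^{-1}T_Q=Q$. Since $k\leq c$, proposition \ref{preimage} forces $\codim T_Q=k$. The irreducible set $Q$ is mapped into a component of the closure of $T_Q$, and it cannot be mapped into a cylinder of codimension greater than $k$. This gives both existence and uniqueness.
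\end{proof}

We split the singular points into two kinds, as Parusi\'nski does in \cite{Par}. A point of $A$ is \emph{central} if the local dimension of $A$ at this point is $d$. It is \emph{regular} if it has a neighborhood which is a homology manifold of dimension $d$. Both conditions are semialgebraic, by triangulation. Let $S^-$ be the closure of the set of non-central points, and $S^+$ the closure of the set of central points which are not regular. Put
$$S:=S^+\cup S^-,\qquad M:=A\setminus S.$$
Then $\dim S<d$, and $M$ is an irreducible variety and a homology manifold. It may be disconnected.

A \emph{sector} of sign $\pm$ is a cylinder $\{x\mid x(g)\in C\}$, where $g\in G$ and $C$ is a component of $S^\pm$. No sector is contained in another one of the same sign. The group acts freely on the sectors, with finitely many orbits. Thus an equivariant injection of an invariant set of sectors into itself is bijective.

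\begin{lem}\label{signs}
\begin{enumerate}
\item Each positive sector is mapped by $\tau$ into a positive sector.
\item If $Q\in\mathcal I_k$, $k\leq c$, and $\tau_*Q$ is a negative sector, then $Q$ is contained in a negative sector.
\end{enumerate}
\end{lem}

\begin{proof}
A tuple of central points is a limit of generic tuples. By proposition \ref{generic} and continuity, $\mu$ maps it to a central point.

Let $x^0$ be generic, and let $x$ be obtained from $x^0$ by replacing $x^0(1)$ with a central point $a$ which is not regular. Then $x\in V_K(x^0)$. By (\ref{product}), (A4) and corollary \ref{interface}, $x$ lies in the support of a local cycle of dimension $d|K|$ of $V_K(x^0)$. Suppose that $\tau x(g)$ is regular for all $g\in K$. By lemma \ref{domain}, $V_K(x^0)$ is then a homology manifold near $x$, and the K\"unneth formula shows that $a$ is regular, a contradiction. Hence $\tau x(g)\in S^+$ for some $g\in K$. This is a closed condition on $x|_{K^2}$, so it holds whenever $x(1)\in S^+$. The first point follows by irreducibility.

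For the second point, $\tau_*Q$ contains a cylinder of codimension $k$ on which some coordinate is not central. By lemma \ref{push} and the first paragraph, the same is true of $Q$. Taking the closure, we find that $Q\subset\{x(h)\in S^-\}$ for some $h$.
\end{proof}

\begin{prop}\label{sectors}
For $k<c$, the map $\tau_*$ permutes the sectors of each sign and of codimension $k$, and each such sector $P$ satisfies
$$\delta(P)=0,\qquad\codim\big(\tau^{-1}(\tau_*P)\setminus P\big)>c.$$
Moreover, every component of codimension at most $c$ of the preimage of any sector is contained in a sector.
\end{prop}

\begin{proof}
We argue by induction on $k$. A positive sector $P$ of codimension $k$ is mapped into a positive sector $P'$ of codimension at most $k$. If $\codim P'<k$, then by induction $\tau^{-1}P'$ is the union of a positive sector of that codimension and of a set of codimension greater than $c$. That sector would contain $P$, which is impossible. Thus $\tau_*P=P'$.

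Let now $P$ be a negative sector of codimension $k$. Then $Q=\tau_*^{-1}P$ is contained in a negative sector $P'$. If $\codim P'<k$, then $\tau(Q)$ lies in the intersection of the two distinct negative sectors $P$ and $\tau_*P'$, which has codimension greater than $k$. This is impossible, so $Q=P'$.

For each sign, $\tau_*$ therefore permutes the sectors of codimension $k$. Summing over representatives of their orbits and using (\ref{defect}), we obtain
$$\sum_Pm\big(\tau^{-1}(\tau_*P)\setminus P\big)=\sum_P\big(m(\tau^{-1}P)-m(P)\big)=-\sum_P\delta(P)\,t^c+O(t^{c+1}).$$
The nonzero terms on the left have positive initial coefficients, and $\delta\geq0$. Hence all these terms have order greater than $c$, and all the defects vanish. This completes the induction.

The argument of the first paragraph also shows that $\tau_*$ permutes the positive sectors of codimension $c$. Together with lemmas \ref{push} and \ref{signs}, this gives the last assertion for the sectors of codimension $c$. The sectors of larger codimension have preimages of codimension greater than $c$.
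\end{proof}

For $1\le k\leq c$, let $\mathcal J_k\subset\mathcal I_k$ consist of the cylinders which are contained in no sector. We identify them with the irreducible closed cylinders of codimension $k$ of $M^G$. Proposition \ref{sectors} gives $\tau_*\mathcal J_k\subset\mathcal J_k$.

\begin{cor}\label{open}
There exist closed cylinders $Z$ and $Z'$ of $M^G$, with $\codim Z=c$ and $\codim Z'>c$, such that $\tau$ is a bijection
$$U':=M^G\setminus\bigcup_{g\in G}gZ'\longrightarrow U:=M^G\setminus\bigcup_{g\in G}gZ.$$
The components of codimension $c$ of $Z$ do not belong to $\tau_*\mathcal J_c$.
\end{cor}

\begin{proof}
Let $F_0$ be the cylinder of those $y\in X$ which take values in $M$ on $K^2$ and satisfy $y\in F$ or $\nu(y|_K)\in S$. An element of $M^G$ belongs to $\tau(M^G)$ if and only if it avoids all translates of $F_0$. We show that $\codim F_0=c$.

Add to $F_0$ the condition that $y$ takes values in $M$ on a large finite set. This does not change the codimension. By proposition \ref{sectors}, the preimage of the resulting cylinder is covered by the sectors of codimension at least $c$ at the site $1$. Proposition \ref{preimage} gives $\codim F_0\geq c$.

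Let $P$ be a component of codimension $c$ of the closure of $F$. It is not in the image of $\tau_*$, by lemma \ref{push}. It is contained in no sector of codimension less than $c$, because such a sector has no defect. If $P\in\mathcal J_c$, then $\codim F_0=c$.

Otherwise, $P$ belongs to the set $\mathcal P$ of sectors of codimension $c$ which are contained in no sector of smaller codimension. Since $\tau_*$ misses $P$, it does not map $\mathcal P$ into itself. Choose $Q\in\mathcal P$, at the site $1$, with $\tau_*Q\notin\mathcal P$. By proposition \ref{sectors}, $\tau_*Q$ lies in no sector of codimension less than $c$, so that $\tau_*Q\in\mathcal J_c$. Lemma \ref{push} shows that $T_Q\cap\tau_*Q$ has codimension $c$, and the elements of this set which take values in $M$ on $K^2$ belong to $F_0$. Again $\codim F_0=c$.

Let $\overline{F_0}$ be the closure of $F_0$, and put $Z:=\overline{F_0}\cap M^G$. Let $Z'$ be the set of $x\in M^G$ such that $\tau x\in\overline{F_0}$, or $\tau x(h)\in S$ for some $h\in K^2$. Then $\tau$ is a bijection from $U'$ onto $U$. By lemma \ref{push}, a component of codimension $c$ of $\tau^{-1}\overline{F_0}$ meets $\tau^{-1}F_0\subset\{x(1)\in S\}$ in codimension $c$, so it is contained in a sector. Together with proposition \ref{sectors}, this proves the remaining assertions.
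\end{proof}

\section{The regular part of an irreducible alphabet}\label{regular}

As in Borel's proof, we now use the fundamental class of the missing set $Z$. The cohomology of $M^G$ is infinite-dimensional, so Borel's count of Betti numbers has to be replaced by other finiteness properties.

\subsection{Cohomology of $U$ and $U'$}

Let $U_\Omega$ and $U'_\Omega$ be the projections of $U$ and $U'$ to $M^\Omega$.

\begin{lem}\label{continuous}
The complements of $U_\Omega$ and $U'_\Omega$ are closed, of codimension at least $c$ and greater than $c$ respectively. The map $\nu$ is continuous on $U_K$.
\end{lem}

\begin{proof}
If no translate of $Z$ contains all the extensions of a pattern $p\in M^\Omega$, then by irreducibility a generic extension avoids all translates. The complement of $U_\Omega$ is thus the union of the closed sets $\{p\mid\{p\}\times M^{G\setminus\Omega}\subset gZ\}$. They have codimension at least $c$, and only finitely many are nonempty. The same argument applies to $U'$.

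Let $p\in U_K$. For $x^0$ generic, $(\tau x^0)[p]$ belongs to $U$. Its preimage $x$ lies in $M^G$ and agrees with $x^0$ outside $K^2$. Take $\Omega=K^3$. By (\ref{product}) and corollary \ref{interface}, $V_\Omega(x^0)$ is a homology manifold of dimension $d|\Omega|$ near $x$. By lemma \ref{domain}, $\tau:V_\Omega(x^0)\to A^\Omega$ is a local homeomorphism at $x$. Hence $\nu$ is continuous at $p$.
\end{proof}

Define $H^*(U)$ as the direct limit of the algebras $H^*(U_\Omega)$. We use the same definition for $U'$ and $M^G$, for their intersections with Euclidean open cylinders, and for pairs of such sets. The rules $\mu$ and $\nu$ give continuous maps $U'_{\Omega K}\to U_\Omega$ and $U_{\Omega K}\to U'_\Omega$, whose compositions are projections. Thus $\tau$ matches the Euclidean open cylinders of $U'$ with those of $U$, and induces isomorphisms on all these cohomology groups.

By (\ref{dual}), each $P\in\mathcal J_k$ has a class $[P]\in H^k(M^G,M^G\setminus P)$. We use the same notation for its restrictions.

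\begin{lem}\label{classes}
Let $P\in\mathcal J_k$, with $k\leq c$. In $H^k(U',U'\setminus\tau^{-1}P)$, we have $\tau^*[P]=[Q]$ if $P=\tau_*Q$ with $Q\in\mathcal J_k$, and $\tau^*[P]=0$ if $P\notin\tau_*\mathcal J_k$.
\end{lem}

\begin{proof}
By (\ref{dual}), $\tau^*[P]$ is a cycle of codimension $k$ supported by $\tau^{-1}P$. It is therefore zero in the second case, and supported by $Q$ in the first one. Suppose that it differs from $[Q]$. It then vanishes on a Euclidean open cylinder $O'$ of $U'$ which meets $Q$ in codimension $k$. So $[P]$ vanishes on $\tau(O')$, which means that $P$ meets $\tau(O')$ in codimension greater than $k$. This contradicts the first point of proposition \ref{preimage}.
\end{proof}

\subsection{The case $c=1$}

\begin{prop}\label{one}
We have $c\neq1$.
\end{prop}

\begin{proof}
Choose $E$ as in (A2) for the variety $M$, and identify a nonempty open subset of $E$ with one of $M$. Let $\mathcal S$ be the space of admissible functions of finitely many coordinates, modulo constants. It is the same for $E^G$ and for $M^G$. For $N=E$ or $N=M$, let $\mathcal D(N)$ be the $\F$-vector space with basis the irreducible closed cylinders of codimension $1$ of $N^G$. Consider the complex
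$$\partial:\mathcal S\longrightarrow\mathcal D(N).$$

The functions and cycles which depend on a single coordinate span a subcomplex of the form $\F[G]\otimes\mathcal C(N)$, where $\mathcal C(N)$ is the analogous complex for one copy of $N$. An irreducible hypersurface of $N^\Omega$ which does not meet the power of the common open subset depends on a single coordinate. The quotient complex is therefore the same for $E$ and for $M$. For $E$ it is acyclic, by (A5) and the equality $H^1(E^G)=\F[G]\otimes H^1(E)$.

Furthermore, $\mathcal C(M)$ and $\mathcal C(E)$ differ by finitely many basis elements, so $\mathcal C(M)$ has finite-dimensional homology. It follows that the kernel $\mathcal H^0$ and the cokernel $\mathcal H^1$ of $\partial:\mathcal S\to\mathcal D(M)$ are free $\F[G]$-modules of finite rank.

For $x$ generic, the image of $V_K(x)$ in $A^K$ has a complement of smaller dimension, and $\nu$ is an $\AS$-map on this image. By proposition \ref{preimage}, pulling back by $\tau$ or by its local inverse preserves positive codimension. Hence $s\mapsto s\circ\tau$ is an automorphism of $\mathcal S$.

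Suppose now that $c=1$. The formulae of lemma \ref{classes} define a surjective endomorphism $\tau^*$ of $\mathcal D(M)$. Its kernel $\mathcal N$ has the basis $\mathcal J_1\setminus\tau_*\mathcal J_1$, which is nonempty by corollary \ref{open}. If $s$ is locally constant outside a closed cylinder $Y$ of positive codimension, the restriction of $\partial s$ to $U$ is the image of $s$ under the coboundary $H^0(U\setminus Y)\to H^1(U,U\setminus Y)$. By naturality, lemma \ref{classes} and the inequality $\codim Z'>1$, we get $\partial(s\circ\tau)=\tau^*\partial s$. This endomorphism of the complex gives an exact sequence
$$0\longrightarrow\mathcal H^0\longrightarrow\mathcal H^0\longrightarrow\mathcal N\longrightarrow\mathcal H^1\longrightarrow\mathcal H^1\longrightarrow0.$$
By remark \ref{stable}, the endomorphism of $\mathcal H^1$ is bijective. So $\mathcal N$ is the cokernel of the endomorphism of $\mathcal H^0$.

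A nonempty proper cylinder cannot have two disjoint windows, so its stabilizer is finite. Thus $\mathcal N$ is a direct sum of modules $\F[G/H]$ with $H$ finite. Since
$$\mathrm{Ext}^1_{\F[G]}(\F[G/H],\F[G])=H^1(H,\F[G])=0,$$
the endomorphism of $\mathcal H^0$ is split injective. Remark \ref{stable} gives $\mathcal N=0$, a contradiction.
\end{proof}

\subsection{The case $c\geq2$}

Put $R:=H^*(M^G)=\bigotimes_{g\in G}H^*(M)$. By (\ref{dual}) and lemma \ref{continuous}, the restriction $R\to H^*(U')$ is bijective in degrees less than $c$ and injective in degree $c$. The restriction $R\to H^*(U)$ is bijective in degrees less than $c-1$, and we have an exact sequence
\begin{equation}\label{borel}
0\longrightarrow R^{c-1}\longrightarrow H^{c-1}(U)\longrightarrow H^c(M^G,U)\longrightarrow R^c\longrightarrow H^c(U).
\end{equation}
We denote by $\theta$ the composition $R\to H^*(U)\cong H^*(U')$. In degrees less than $c$, it is an endomorphism of $R$.

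Let $\mathcal A\subset R$ be the subalgebra generated by the classes of closed cylinders. Let $\mathcal B\subset H^*(M)$ be the subalgebra generated by the classes of $\AS$-cycles. Since $M$ is irreducible, $\mathcal B^0=\F$.

\begin{lem}\label{kunneth}
We have $\mathcal A=\bigotimes_{g\in G}\mathcal B$.
\end{lem}

\begin{proof}
By (A2) and Noetherian induction, there is a finite partition of $M$ into varieties $M_i$, each of which is identified with an open subset of a compact Nash manifold $E_i$ by a Nash map $\pi_i$. Restricting to $\pi_i^{-1}(M)$ and pushing forward gives maps $H_*(E_i)\to H^{BM}_*(M)$.

The sum of their images is exactly the space of classes of $\AS$-cycles. One inclusion is (A4). For the other one, an irreducible closed subset of $M$ has a nonempty open subset contained in some $M_i$, and the closure of this subset in $E_i$ is pushed forward to the given cycle.

The products of the $M_i$ and of the $E_i$ have the same properties for $M^\Omega$. The result follows from the K\"unneth formula.
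\end{proof}

\begin{prop}\label{hopf}
The map $\theta$ is injective on $\mathcal A^c$.
\end{prop}

\begin{proof}
By lemma \ref{classes}, $\theta$ induces a surjective equivariant endomorphism of the algebra $\mathcal A/\mathcal A^{>c}$. We prove by induction on $j\leq c$ that it is bijective in degree $j$. This is clear for $j=0$.

Let $\widetilde{\mathcal A}$ be the universal commutative graded algebra which agrees with $\mathcal A$ in degrees less than $j$. It has the generators and the relations of $\mathcal A$ in these degrees, and no others. This construction is left adjoint to truncation, so it is functorial and commutes with tensor products. Consider the exact sequence
$$0\longrightarrow\mathcal R\longrightarrow\widetilde{\mathcal A}^j\longrightarrow\mathcal A^j\longrightarrow\mathcal Q\longrightarrow0.$$
By lemma \ref{kunneth}, the middle map is the identity on the tensors which involve at least two sites, and it is a copy of $\widetilde{\mathcal B}^j\to\mathcal B^j$ at each single site. Therefore $\mathcal R$ and $\mathcal Q$ are free $\F[G]$-modules of finite rank, and $\mathcal R$ is a direct summand of $\widetilde{\mathcal A}^j$.

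By induction, $\theta$ induces an automorphism of $\widetilde{\mathcal A}$. The induced endomorphism of $\mathcal R$ is then split injective, while that of $\mathcal Q$ is surjective. Both are bijective by remark \ref{stable}, and so is the endomorphism of $\mathcal A^j$.
\end{proof}

\begin{prop}\label{onto}
If $c\geq2$, the map $\theta:R^{c-1}\to R^{c-1}$ is surjective.
\end{prop}

\begin{proof}
Let $M_e$, $e\in\pi_0(M)$, be the connected components of $M$. The algebra $R^0$ consists of the locally constant functions on $\pi_0(M)^G$, and $\theta$ is bijective on it. There is thus an equivariant homeomorphism $\omega\mapsto\omega'$ of $\pi_0(M)^G$, which gives the connected components of the coordinates of $\tau x$ in terms of those of $x\in U'$. It is a cellular automaton, as is its inverse.

It is enough to prove surjectivity on the stalks of the $R^0$-module $R$. These are the algebras $R_\omega=\bigotimes_gH^*(M_{\omega(g)})$. The map $\theta_\omega:R_{\omega'}\to R_\omega$ is bijective in degrees less than $c-1$, so its image contains the decomposable elements of degree $c-1$. Let $\mathcal Q_e$ be the space of indecomposables of degree $c-1$ of $H^*(M_e)$. It remains to show that
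$$\theta_\omega:\bigoplus_g\mathcal Q_{\omega'(g)}\longrightarrow\bigoplus_g\mathcal Q_{\omega(g)}$$
is surjective.

A class at the site $g$ is sent by $\theta$ to a class with window $gK$. Hence $\theta_\omega$ extends to the direct products, and
$$\Theta:(\omega',\alpha)\longmapsto(\omega,\theta_\omega\alpha)$$
is a cellular automaton over the finite alphabet $\coprod_e\mathcal Q_e$. We claim that it is injective.

Suppose that $\theta_\omega\alpha=0$, and fix $g\in G$. For $h\in gK^2$, lift $\alpha(h)$ to a class $\alpha_h$ at the site $h$, and put $\tilde\alpha:=\sum_h\alpha_h$. The class $\theta_\omega\tilde\alpha\in R_\omega$ is a sum of decomposable elements and of classes at sites outside $gK$.

Take a generic $y\in\prod_hM_{\omega'(h)}$. Let $O$ be the set of $a\in M_{\omega'(g)}$ such that $y$ stays in $U$ when $y(g)$ is replaced by $a$. The complement of $O$ is closed, of codimension at least $c$. Taking preimages under $\tau$ gives a continuous map $\sigma:O\to U'$, whose coordinates outside $gK$ are constant. Therefore
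$$\alpha_g|_O=\sigma^*\theta_\omega\tilde\alpha$$
is decomposable in $H^*(O)$. By (\ref{dual}), the restriction $H^*(M_{\omega'(g)})\to H^*(O)$ is bijective in degrees less than $c-1$ and injective in degree $c-1$. So $\alpha_g$ is decomposable, that is, $\alpha(g)=0$. This proves the claim.

Since $G$ is surjunctive, $\Theta$ is bijective. Its inverse is a cellular automaton which is linear in $\alpha$, so it preserves finite supports. This gives the desired surjectivity.
\end{proof}

\begin{cor}\label{irreducible}
Theorem \ref{main} holds if $A$ is irreducible.
\end{cor}

\begin{proof}
Suppose that $F\neq\emptyset$. Propositions \ref{positive} and \ref{one} give $c\geq2$. A component $P$ of codimension $c$ of $Z$ has a nonzero class in $H^c(M^G,U)$. By proposition \ref{onto} and the sequence (\ref{borel}), its image in $R^c$ is nonzero and is killed by $\theta$. This image lies in $\mathcal A^c$, which contradicts proposition \ref{hopf}.
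\end{proof}

\section{Reducible alphabets}\label{reducible}

We return to an arbitrary variety $A$, and we denote by $A^{\mathrm{top}}$ the union of its components $A_i$, $i\in B$, of dimension $d$.

\subsection{The components of maximal dimension}

We need an elementary fact on conservation laws, in the spirit of \cite{HT}. Fix $o\in B$, and say that $b\in B^G$ is \emph{finite} if it equals $o$ outside a finite set.

\begin{lem}\label{mean}
Let $f:B^G\to\mathbb Q$ depend on finitely many coordinates and vanish at the constant configuration $o$. If $\sum_gf(g^{-1}b)=0$ for every finite $b$, then $f$ has mean zero for the uniform Bernoulli measure.
\end{lem}

\begin{proof}
Write $f=\sum_\pi a_\pi\mathbf 1_\pi$, a finite sum over patterns $\pi$ with nonempty finite domain and values in $B\setminus\{o\}$. By induction on the size of the domain, the hypothesis gives $\sum_ga_{g\pi}=0$ for each $\pi$. The mean of $\mathbf 1_{g\pi}$ does not depend on $g$, whence the result.
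\end{proof}

\begin{prop}\label{top}
The automaton $\tau$ maps $(A^{\mathrm{top}})^G$ onto itself.
\end{prop}

\begin{proof}
By proposition \ref{positive}, the map $(b,x)\mapsto(\bar\tau b,\tau x)$ is a uniformly injective automaton over the disjoint union of the $A_i$. It suffices to prove that it is surjective, so we may assume that $A$ is this disjoint union. Replacing $\tau$ with a power, we may also assume that $\bar\tau$ fixes a constant configuration $o$. Corollary \ref{irreducible} then shows that $\tau$ is a bijection of $X_o=A_o^G$. Suppose that $F\neq\emptyset$.

Let $b$ be finite and put $b':=\bar\tau b$. Only finitely many translates of $F$ meet $X_{b'}$, so $X_{b'}\setminus\tau(X)$ is a cylinder of $X_{b'}$. Let $n(b')$ be the number of components of codimension $c$ of its closure.

Take $x^0\in X_o$ and $\Omega$ large. By (\ref{product}), we have
$$V_\Omega(x^0)\cap X_b=\prod_{g\in\Omega^\circ}A_{b(g)}\times W,$$
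where $W$ is the same for $b$ as for $o$. For $o$, this set is in bijection with $A_o^\Omega$, which determines $\beta(W)$. Hence
$$\beta\big(V_\Omega(x^0)\cap X_b\big)=\prod_{g\in\Omega}\beta(A_{b(g)}).$$
The image of this set in $\prod_{g\in\Omega}A_{b'(g)}$ is the complement of the base of the cylinder $X_{b'}\setminus\tau(X)$. As the polynomials $\beta(A_i)$ are monic of degree $d$, we obtain
\begin{equation}\label{balance}
\prod_g\frac{\beta(A_{b(g)})}{\beta(A_{b'(g)})}=1-n(b')\,t^c+O(t^{c+1}).
\end{equation}

For an arbitrary $b'\in B^G$, let $\mathcal Z_g(b')$ be the set of components of codimension $c$ of the closure of $gF\cap X_{b'}$, regarded as cylinders of $X_{b'}$. Put
$$\rho(b'):=\sum_{P\in\mathcal Z_1(b')}\frac1{\#\{h\mid P\in\mathcal Z_h(b')\}}.$$
A cylinder can belong to both $\mathcal Z_1(b')$ and $\mathcal Z_h(b')$ only if $K^2$ meets $hK^2$. So $\rho$ depends on finitely many coordinates. It is nonnegative and not identically zero, and $n(b')=\sum_g\rho(g^{-1}b')$ when $b'$ is finite.

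Let $w(i)$ be the coefficient of $t^c$ in $\log(\beta(A_i)/\beta(A_o))$. By (\ref{balance}), lemma \ref{mean} applies to
$$f(b):=w(\bar\tau b(1))-w(b(1))-\rho(\bar\tau b).$$
But $\bar\tau$ preserves the uniform measure (remark \ref{balanced}), so the mean of $f$ is the opposite of that of $\rho$. It is negative, a contradiction.
\end{proof}

\subsection{The components of smaller dimension}

The last step compares two cluster expansions, in the sense of statistical mechanics (\cite{Rue}). Their convergence is $t$-adic, and we prove the properties that we use.

\begin{prop}\label{lower}
The automaton $\tau$ is surjective.
\end{prop}

\begin{proof}
Suppose that $F\neq\emptyset$. Consider the $\AS$-cylinders
$$\xi_g:=\{x\mid x(g)\notin A^{\mathrm{top}}\},\qquad\eta_g:=\tau^{-1}\xi_g,$$
which have positive codimension. Proposition \ref{top} and uniform injectivity give
\begin{equation}\label{both}
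\eta_g\subset\bigcup_{h\in gK}\xi_h,\qquad\xi_g\subset\bigcup_{h\in gK}\eta_h,\qquad F\subset\bigcup_{h\in K^2}\xi_h.
\end{equation}
The last inclusion shows that $\delta(\xi_1)>0$. We are going to prove that $\delta(\xi_1)=0$.

For finite $I,J\subset G$, put $\xi_I:=\bigcap_{g\in I}\xi_g$ and $\eta_J:=\bigcap_{h\in J}\eta_h$. Let $\Phi(I,J)\in1+t\mathbb Q[[t]]$ be the measure of the complement of $\bigcup_{g\in I}\xi_g\cup\bigcup_{h\in J}\eta_h$. Define $\kappa$ by M\"obius inversion:
$$\log\Phi(I,J)=\sum_{I'\subset I,\ J'\subset J}\kappa(I',J').$$
Expand $\Phi$ by inclusion and exclusion in terms of the moments $m(\xi_{I'}\cap\eta_{J'})$, and then expand the logarithm. The series $\kappa(I,J)$ collects the products of moments whose index sets have union exactly $(I,J)$.

Call $g$ and $h$ adjacent if $gK$ meets $hK$. By independence, $\kappa(I,J)=0$ unless $I\cup J$ is connected. Choosing a maximal set of pairwise non-adjacent sites, we also see that $m(\xi_I\cap\eta_J)$, and hence $\kappa(I,J)$, has order at least $|I\cup J|/|K^2|$. Modulo any power of $t$, the function $\kappa$ is therefore supported by finitely many $G$-orbits.

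For an invariant function $\varphi$ of nonempty finite sets, or of pairs of finite sets which are not both empty, we denote by $\langle\varphi\rangle$ the sum of its values over representatives of the orbits, each value being divided by the order of the stabilizer.

Fix $J\neq\emptyset$. If $I_0\supset JK$, the first inclusion of (\ref{both}) shows that $\Phi(I_0,J')$ does not depend on $J'\subset J$. Consequently,
$$\sum_{I\subset I_0}\kappa(I,J)=\sum_{J'\subset J}(-1)^{|J\setminus J'|}\log\Phi(I_0,J')=0.$$
The pairs with $J\neq\emptyset$ thus contribute nothing to $\langle\kappa\rangle$. By the second inclusion, the same is true of the pairs with $I\neq\emptyset$. Therefore
\begin{equation}\label{pressure}
\big\langle\kappa(I,\emptyset)\big\rangle=\langle\kappa\rangle=\big\langle\kappa(\emptyset,I)\big\rangle.
\end{equation}

Now $\kappa(I,\emptyset)$ and $\kappa(\emptyset,I)$ are the values of the same power series at the moments $m(\xi_{I'})$ and $m(\eta_{I'})$ respectively, for $\emptyset\neq I'\subset I$. These moments are divisible by $t$, and they agree modulo $t^c$. Modulo $t^{c+1}$, only the linear term contributes to the difference:
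$$\kappa(I,\emptyset)-\kappa(\emptyset,I)=(-1)^{|I|}\delta(\xi_I)\,t^c+O(t^{c+1}).$$
In particular, $\delta(\xi_I)$ vanishes outside finitely many orbits, and (\ref{pressure}) gives $\langle(-1)^{|I|}\delta(\xi_I)\rangle=0$.

For $I\neq\emptyset$ and a large finite set $\Lambda$, additivity gives
$$\varepsilon(I):=\sum_{I'\supset I}(-1)^{|I'\setminus I|}\delta(\xi_{I'})=\delta\Big(\xi_I\setminus\bigcup_{g\in\Lambda\setminus I}\xi_g\Big)\geq0.$$
By inversion, $\delta(\xi_I)=\sum_{I'\supset I}\varepsilon(I')$. Since $\sum_{\emptyset\neq I\subset I'}(-1)^{|I|}=-1$, we get
$$0=\big\langle(-1)^{|I|}\delta(\xi_I)\big\rangle=-\langle\varepsilon\rangle.$$
Hence $\varepsilon=0$ and $\delta(\xi_1)=0$, a contradiction.
\end{proof}

This completes the proof of theorem \ref{main}.

\subsection{Conclusion}\label{concl}

An \emph{algebraic cellular automaton} over a real closed field is an automaton whose alphabet is an algebraic set over this field and whose local rule is a regular map. It extends to every real closed extension of the field (\cite{BCR}, chapter 5). We gather the results in the following statement.

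\begin{theo}\label{final}
For a group $G$, the following conditions are equivalent.
\begin{enumerate}
\item The group $G$ is surjunctive.
\item Over every real closed field, every uniformly injective algebraic cellular automaton on $G$ is bijective.
\item Over every $\aleph_1$-saturated real closed field, every injective algebraic cellular automaton on $G$ is bijective.
\item Over $\mathbb R$, every algebraic cellular automaton on $G$ which remains injective over all real closed extensions is bijective.
\end{enumerate}
In each case the inverse is a cellular automaton. In particular, these statements hold for all sofic groups.
\end{theo}

\begin{proof}
Assume the first condition. Fix $K$, the dimension of the ambient space, and bounds for the number and the degrees of the polynomials which define $A$ and $\mu$. The assertion ``if $\tau x|_K$ determines $x(1)$, then $F$ is empty'', quantified over all the coefficients, is a first-order sentence. It holds over $\mathbb R$ by theorem \ref{main}, hence over every real closed field. This gives the second condition.

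Next, let $\tau$ be an algebraic automaton over an $\aleph_1$-saturated real closed field. We may assume that $G$ is countable. If $\tau$ is not uniformly injective, the countable family of conditions
$$x(1)\neq x'(1),\qquad x(g),x'(g)\in A,\qquad\tau x(g)=\tau x'(g)\qquad(g\in G)$$
is finitely satisfiable. By saturation it is satisfiable, so $\tau$ is not injective. The second condition thus implies the third one. It also implies the fourth one, because uniform injectivity over a saturated extension restricts to $\mathbb R$. In all these cases, the inverse is given by the rule $\nu$.

Finally, a finite set is an algebraic set which does not change under extension, and every map between finite sets is regular. Each of the last two conditions therefore implies the first one.
\end{proof}

\end{document}
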